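\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pto}{\xrightarrow{\;p\;}}

\title{A short proof for the random minimum arborescence\\ with a cost constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze and Tkocz found the asymptotic minimum weight of a spanning arborescence of the complete digraph under a budget on its cost, when weights and costs are independent copies of $U^s$, with $U$ uniform on $[0,1]$ and $0<s\le1$. We give a short, self-contained proof of their theorems, in which Chebyshev's inequality is the only concentration tool. One argument covers all the ranges of the budget. It also removes the logarithmic factors from their hypothesis for $s<1$, and it works for every $s>0$.
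\end{abstract}

\section{Introduction}
Fix $s>0$ and let $U$ be uniform on $[0,1]$. Give every edge $e$ of the complete digraph $\vec K_n$ a weight $W_e$ and a cost $C_e$, all of them independent copies of $U^s$. By an arborescence we mean a tree whose edges point away from a root, which may be any vertex. Write $\cA$ for the family of spanning arborescences, and $W(A)$, $C(A)$ for the total weight and total cost of $A\in\cA$. Given a budget $c_0=c_0(n)$, we are interested in
\[
W^*_{arb}=\min\{W(A): A\in\cA,\ C(A)\le c_0\},
\]
where $\min\emptyset=\infty$.

The random problem without a budget goes back to McDiarmid \cite{McD} and Hansen \cite{Han}. Hansen used random mappings to prove a law of large numbers and a central limit theorem. Bagchi, de la Fuente and Krishnan \cite{BFK} recently treated a prescribed root, again by repairing a random mapping. The asymptotics of $W^*_{arb}$ are due to Frieze and Tkocz \cite{FT}, following their work on spanning trees \cite{FTtree}. Other structures and other constraints are studied in \cite{BFP,FPST,FTalg}. The only earlier proof of the arborescence theorems that we know is that of \cite{FT}, and our purpose is to give a simpler one.

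We write $\pto$ for convergence in probability, and $p_n\ll q_n$ for $p_n/q_n\to0$. The statement ``$X_n\approx x_n$ w.h.p.'' means $X_n/x_n\pto1$. For $\beta>0$ put
\[
f(\beta)=\sqrt\beta\int_0^{\sqrt\beta}e^{-t^2/2}\dd t+e^{-\beta/2},
\qquad g(\beta)=\beta f(1/\beta).
\]
The main theorem of \cite{FT} concerns uniform weights and costs.

\begin{theorem}\label{th1}
Let $s=1$ and let $\alpha>0$ be a constant. Each statement below holds w.h.p.
\begin{description}
\item[Case 1:] $1\ll c_0\ll n$. Then $W^*_{arb}\approx \dfrac{\pi n}{8c_0}$.
\item[Case 2:] $c_0=\alpha n$.
\begin{enumerate}[(i)]
\item For $\alpha\ge1/2$, we have $W^*_{arb}\approx1$.
\item For $\alpha<1/2$, we have $W^*_{arb}\approx f(\beta^*)-\alpha\beta^*$, with $\beta^*>0$ determined by $f'(\beta^*)=\alpha$.
\end{enumerate}
\item[Case 3:] $c_0=\alpha$.
\begin{enumerate}[(i)]
\item For $\alpha<1$, no spanning arborescence meets the budget.
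\item For $\alpha>1$, we have $W^*_{arb}\approx (g(\beta^*)-\alpha\beta^*)n$, with $\beta^*>0$ determined by $g'(\beta^*)=\alpha$.
\end{enumerate}
\end{description}
\end{theorem}

Lemma \ref{fg} shows that each $\beta^*$ exists and is unique. The value $\alpha=1/2$ in Case 2 is not covered in \cite{FT}, but needs no extra work here. For general exponents we prove the following.

\begin{theorem}\label{th2}
Let $s>0$ be fixed and let $n^{1-s}\ll c_0\ll n$. Then w.h.p.
\[
W^*_{arb}\approx\frac{C_s^2n^{2-s}}{4c_0},
\qquad\text{where}\quad
C_s=\Gamma(s/2+1)\left(\frac{\Gamma(2/s+1)}{\Gamma(1/s+1)^2}\right)^{s/2}.
\]
\end{theorem}

In \cite{FT} this formula is obtained for $s<1$ and $n^{1-s}\log n\ll c_0\ll n/\log n$.

\section{Outline of the argument}
We take two ideas from \cite{FT}: the budget is replaced by a Lagrange multiplier, and the resulting problem is bounded below by giving each vertex its best edge. The proof in \cite{FT} continues by proving concentration on a fine grid of multipliers, rounding the optimum of a linear program to a mapping, counting the cycles of that mapping, and patching them with edges whose conditional distribution has to be controlled. We need none of these steps. Our proof has three parts.

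\begin{enumerate}
\item We rescale so that each edge carries a uniform point of a rectangle of area $n$. The three cases of Theorem \ref{th1} correspond to three limiting shapes: a quadrant, a horizontal strip and a vertical strip. One tail bound serves for all of them.
\item For a fixed multiplier $\beta$ we build an arborescence directly, always attaching the smallest tree of the current forest to another tree. No cycle is created and no edge is examined twice. This places the unconstrained optimum between two sums of independent variables, and shows that it tends to a constant $h(\beta)$.
\item Comparison with the multipliers $\beta\pm\delta$ shows that the optimal arborescence for $\beta$ has rescaled cost close to $h'(\beta)$. Choosing $\beta$ so that this is just below the budget gives a feasible arborescence that nearly attains the dual bound.
\end{enumerate}

Merging small trees first is a familiar device in minimum spanning tree algorithms; see Cheriton and Tarjan \cite{CT}. The conclusion of the second part is a law of large numbers of the kind in \cite{Han}, for a distribution that varies with $n$. The third part is the standard argument that derivatives of convergent concave functions converge (compare \cite[Theorem 25.7]{Roc}), known in statistical mechanics as Griffiths' lemma. Everything that we use is proved below.

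\section{Auxiliary results}

\subsection{The functions $f$ and $g$}
We begin with some calculus, which is also found in \cite{FT}.

\begin{lemma}\label{fg}
On $(0,\infty)$ the derivatives $f'$ and $g'$ are continuous and strictly decreasing, $f'$ from $1/2$ to $0$ and $g'$ from $\infty$ to $1$. Moreover $f(0+)=1$, $g(\beta)\ge\beta$, and both $f(\beta)-\beta f'(\beta)$ and $g(\beta)-\beta g'(\beta)$ are positive.
\end{lemma}
\begin{proof}
Differentiation gives $f'(\beta)=\frac12\int_0^1e^{-\beta u^2/2}\dd u$. This proves the claim about $f'$ and shows that $f''<0$. Clearly $f(0+)=1$, so $f\ge1$ and $g(\beta)\ge\beta$. The function
\[
q(\beta)=f(\beta)-\beta f'(\beta)=\frac{\sqrt\beta}{2}\int_0^{\sqrt\beta}e^{-t^2/2}\dd t+e^{-\beta/2}
\]
has derivative $-\beta f''(\beta)>0$, and so increases strictly from $1$ to $\infty$. Finally, $g'(\beta)=q(1/\beta)$ and $g(\beta)-\beta g'(\beta)=f'(1/\beta)$.
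\end{proof}

\subsection{Rescaling and expectation}
Let $a=a(n)$ and $b=b(n)$ be real numbers with $ab=n$, each of which either is identically $1$ or tends to infinity. We take $n\ge2$ large enough that $a,b\ge1$. The points
\[
(x_e,y_e)=\bigl(aW_e^{1/s},\,bC_e^{1/s}\bigr)
\]
are independent and uniform in the rectangle $R_n=[0,a]\times[0,b]$, which has area $n$. Let $R$ be the limiting region, in which a side whose length tends to infinity is replaced by $[0,\infty)$. The rescaled weight and cost of $A\in\cA$ are
\[
w(A)=\frac{a^s}{n}W(A),\qquad c(A)=\frac{b^s}{n}C(A).
\]
For a constant $\beta>0$, let $Z_e=x_e^s+\beta y_e^s$ and
\[
L_n(\beta)=\min_{A\in\cA}\{w(A)+\beta c(A)\}=\frac1n\min_{A\in\cA}\sum_{e\in A}Z_e .
\]
The limit of $L_n(\beta)$ will turn out to be
\begin{equation}\label{h}
h(\beta)=\int_0^\infty e^{-G(t)}\dd t,
\quad\text{where}\quad
G(t)=\operatorname{area}\{(x,y)\in R: x^s+\beta y^s\le t\}.
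\end{equation}
Let $M_m$ denote the minimum of $m$ independent copies of $Z_e$. Its distribution depends on $n$.

\begin{lemma}\label{mean}
There is a constant $K=K(s,\beta)$ such that $\E M_m^2\le K$ whenever $m\ge n/2$. If $m/n\to1$, then $\E M_m\to h(\beta)$.
\end{lemma}
\begin{proof}
For $u\ge1$, the set $R_n\cap[0,u]^2$ has area $\min\{ab,au,bu,u^2\}\ge\min\{n,u\}$, and $x^s+\beta y^s\le(1+\beta)u^s$ on this set. Hence, for $m\ge n/2$,
\begin{equation}\label{tail}
\Prob\bigl(M_m>(1+\beta)u^s\bigr)\le\bigl(1-\min\{1,u/n\}\bigr)^m\le e^{-u/2}.
\end{equation}
The bound does not involve $m$ or $n$, which gives the first claim.

Now fix $t>0$. The set in \eqref{h} is bounded, so for large $n$ it is unchanged when $R$ is replaced by $R_n$. Thus, if $m/n\to1$,
\[
\Prob(M_m>t)=\bigl(1-G(t)/n\bigr)^m\to e^{-G(t)}.
\]
Integrate over $t$, using \eqref{tail} and dominated convergence.
\end{proof}

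\subsection{Concentration}
\begin{lemma}\label{lln}
For every fixed $\beta>0$ we have $L_n(\beta)\pto h(\beta)$.
\end{lemma}
\begin{proof}
\textbf{Lower bound.} Let $X_v$ be the least value of $Z_e$ over the edges entering $v$. The $X_v$ are independent copies of $M_{n-1}$. An arborescence has an edge entering every vertex other than its root, so
\[
L_n(\beta)\ge\frac1n\sum_vX_v-\frac1n\max_vX_v.
\]
By Lemma \ref{mean}, the first term has mean $h(\beta)+o(1)$ and variance at most $K/n$, so it tends to $h(\beta)$ in probability. The second tends to $0$ in probability, since $\Prob(\max_vX_v>\varepsilon n)\le nK/(\varepsilon n)^2$ for every $\varepsilon>0$.

\medskip\noindent
\textbf{Upper bound.} Start with $n$ isolated vertices and carry out the following step for $k=n,n-1,\dots,2$. At the start of the step the vertex set is partitioned into $k$ arborescences. Let $T$ be a smallest of them and let $v$ be its root, breaking ties by the label of the root. At least
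\[
m_k=n-\lfloor n/k\rfloor\ge n/2
\]
vertices lie outside $T$. For the first $m_k$ such vertices $u$, reveal $Z_{(u,v)}$. Add an edge $(u,v)$ for which this value is least, and call the value $Y_k$. The new edge hangs $T$ below a vertex of another arborescence, so $k-1$ arborescences remain. After the last step we have a spanning arborescence, and therefore
\[
L_n(\beta)\le\frac1n\sum_{k=2}^nY_k .
\]

Edges entering a vertex are revealed only in the step at which it ceases to be a root. So the $m_k$ edges examined in step $k$ have not been examined before, and which edges they are is determined by the values revealed earlier. Conditionally on those values, $Y_k$ is thus distributed as $M_{m_k}$. As $m_k$ is not random, the $Y_k$ are independent.

By Lemma \ref{mean}, the variance of $\frac1n\sum_kY_k$ is at most $K/n$. To bound its mean, use $\E Y_k\le\sqrt K$ for $k<\sqrt n$, and $m_k\ge n-\lfloor\sqrt n\rfloor$ for $k\ge\sqrt n$. This gives
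\[
\frac1n\sum_{k=2}^n\E Y_k\le\sqrt{K/n}+\E M_{n-\lfloor\sqrt n\rfloor}=h(\beta)+o(1).
\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{From the multiplier to the budget}
Fix $\alpha>0$ and let $w^*=\min\{w(A):A\in\cA,\ c(A)\le\alpha\}$.

\begin{lemma}\label{dual}
Suppose that $h'$ exists and is continuous and strictly decreasing on $(0,\infty)$. Let $\beta,\varepsilon>0$ be fixed.
\begin{enumerate}[(a)]
\item W.h.p.\ $w^*\ge h(\beta)-\alpha\beta-\varepsilon$.
\item If $h'(\beta)<\alpha$, then w.h.p.\ $w^*\le h(\beta)-\beta h'(\beta)+\varepsilon$.
\item If $h'(\beta^*)=\alpha$ for some $\beta^*>0$, then $w^*\pto h(\beta^*)-\alpha\beta^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $c(A)\le\alpha$, then $w(A)\ge L_n(\beta)-\beta c(A)\ge L_n(\beta)-\alpha\beta$. Apply Lemma \ref{lln}.

(b) Let $A$ attain the minimum $L_n(\beta)$, and let $0<\delta<\beta$. Using $A$ as a candidate for the multipliers $\beta\pm\delta$ gives $L_n(\beta\pm\delta)\le L_n(\beta)\pm\delta c(A)$, that is,
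\[
\frac{L_n(\beta+\delta)-L_n(\beta)}{\delta}\le c(A)\le\frac{L_n(\beta)-L_n(\beta-\delta)}{\delta}.
\]
For fixed $\delta$, Lemma \ref{lln} shows that the two bounds converge in probability to the corresponding difference quotients of $h$. These are arbitrarily close to $h'(\beta)$ when $\delta$ is small. Hence
\[
c(A)\pto h'(\beta)
\qquad\text{and}\qquad
w(A)=L_n(\beta)-\beta c(A)\pto h(\beta)-\beta h'(\beta).
\]
Since $h'(\beta)<\alpha$, w.h.p.\ $A$ meets the budget, and then $w^*\le w(A)$.

(c) Use (a) with $\beta=\beta^*$, and (b) with $\beta>\beta^*$. As $\beta\downarrow\beta^*$, the quantity $h(\beta)-\beta h'(\beta)$ tends to $h(\beta^*)-\alpha\beta^*$.
\end{proof}

\section{Proof of Theorem \ref{th1}}
Here $s=1$. In each case we choose $a$ and $b$, evaluate \eqref{h}, and apply Lemma \ref{dual}.

\medskip\noindent
\textbf{Case 1.} Take $a=c_0$ and $b=n/c_0$. Then $c(A)=C(A)/c_0$, so the rescaled budget is $1$, and $w^*=c_0W^*_{arb}/n$. Both sides of $R_n$ tend to infinity, so $R$ is the quadrant and $G(t)=t^2/(2\beta)$ is the area of a triangle. Thus $h(\beta)=\sqrt{\pi\beta/2}$. We have $h'(\beta^*)=1$ at $\beta^*=\pi/8$, and Lemma \ref{dual}(c) gives $w^*\pto\pi/4-\pi/8=\pi/8$.

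\medskip\noindent
\textbf{Case 2.} Take $a=n$ and $b=1$. Then $c(A)=C(A)/n$, the rescaled budget is $\alpha$, and $w^*=W^*_{arb}$. Now $R=[0,\infty)\times[0,1]$, so $G(t)=t^2/(2\beta)$ for $t\le\beta$ and $G(t)=t-\beta/2$ for $t\ge\beta$. Hence
\[
h(\beta)=\int_0^\beta e^{-t^2/(2\beta)}\dd t+\int_\beta^\infty e^{-t+\beta/2}\dd t=f(\beta).
\]
For $\alpha<1/2$, Lemmas \ref{fg} and \ref{dual}(c) give $w^*\pto f(\beta^*)-\alpha\beta^*>0$, which is (ii). For $\alpha\ge1/2$, every $\beta>0$ satisfies $0<f'(\beta)<\alpha$. So by Lemma \ref{dual}(a) and (b), w.h.p.
\[
f(\beta)-\alpha\beta-\varepsilon\le w^*\le f(\beta)+\varepsilon.
\]
Taking $\beta$ and $\varepsilon$ small gives $w^*\pto f(0+)=1$, which is (i).

\medskip\noindent
\textbf{Case 3.} Take $a=1$ and $b=n$. Then $c(A)=C(A)$, the rescaled budget is $\alpha$, and $w^*=W^*_{arb}/n$. Now $R=[0,1]\times[0,\infty)$. The inequality $x+\beta y\le t$ is equivalent to $y+x/\beta\le t/\beta$, so $G(t)$ is the area from Case 2 with $(\beta,t)$ replaced by $(1/\beta,t/\beta)$. Hence
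\[
h(\beta)=\beta f(1/\beta)=g(\beta).
\]
For $\alpha>1$, Lemmas \ref{fg} and \ref{dual}(c) give $w^*\pto g(\beta^*)-\alpha\beta^*>0$, which is (ii). For $\alpha<1$, use Lemma \ref{dual}(a) with $\beta=3/(1-\alpha)$ and $\varepsilon=1$. As $g(\beta)\ge\beta$, w.h.p.\ $w^*\ge2$. But every $A\in\cA$ has $w(A)=W(A)/n<1$. So w.h.p.\ $w^*=\infty$, which is (i). \qed

\section{Other exponents: proof of Theorem \ref{th2}}
Take $a=(c_0n^{s-1})^{1/s}$ and $b=(n/c_0)^{1/s}$. Then $ab=n$, and the hypothesis on $c_0$ says exactly that $a,b\to\infty$. So $R$ is the quadrant. As in Case 1, $c(A)=C(A)/c_0$ and the rescaled budget is $1$, while now $w^*=c_0n^{s-2}W^*_{arb}$.

The part of the quadrant where $x^s+y^s\le1$ has area
\[
D_s=\int_0^1(1-x^s)^{1/s}\dd x=\frac1s\int_0^1u^{1/s-1}(1-u)^{1/s}\dd u=\frac{\Gamma(1/s+1)^2}{\Gamma(2/s+1)}.
\]
Stretching the axes by $t^{1/s}$ and $(t/\beta)^{1/s}$ shows that $G(t)=D_s(t^2/\beta)^{1/s}$. Therefore
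\[
h(\beta)=\int_0^\infty\exp\bigl\{-D_s\beta^{-1/s}t^{2/s}\bigr\}\dd t
=\Gamma(s/2+1)D_s^{-s/2}\sqrt\beta=C_s\sqrt\beta .
\]
We have $h'(\beta^*)=1$ at $\beta^*=C_s^2/4$, and Lemma \ref{dual}(c) gives
\[
c_0n^{s-2}W^*_{arb}=w^*\pto C_s^2/2-C_s^2/4=C_s^2/4. \tag*{\qedsymbol}
\]

\section{Conclusion}
Both theorems follow from one law of large numbers for the unconstrained problem, and the budget affects only the shape of the region $R$. The proof also supplies a nearly optimal solution: w.h.p.\ it suffices to compute a single unconstrained minimum arborescence for the lengths $Z_e$, with a deterministic $\beta$ slightly above $\beta^*$ (or slightly above $0$ in Case 2(i)).

We have not tried to estimate the rate of convergence, and we have not treated the extension to other distributions that is sketched at the end of \cite{FT}. The critical budget $c_0=1$ in Case 3 lies outside the theorem, here as in \cite{FT}.

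\begin{thebibliography}{99}
\bibitem{BFK} S. Bagchi, P. de la Fuente and K. Krishnan, Central limit theorem for the weight of the minimum spanning arborescence on the complete directed graph, arXiv:2611.00698.
\bibitem{BFP} P. Bennett, A. Frieze and W. Pegden, Expected cost in combinatorial optimization under color constraints, arXiv:2608.03608.
\bibitem{CT} D. Cheriton and R.E. Tarjan, Finding minimum spanning trees, \emph{SIAM Journal on Computing} 5 (1976) 724--742.
\bibitem{FPST} A. Frieze, W. Pegden, G. Sorkin and T. Tkocz, Minimum-weight combinatorial structures under random cost-constraints, arXiv:1910.08977.
\bibitem{FT} A. Frieze and T. Tkocz, A randomly weighted minimum arborescence with a random cost constraint, \emph{Mathematics of Operations Research} 47 (2022); arXiv:1907.03375.
\bibitem{FTtree} A. Frieze and T. Tkocz, A randomly weighted minimum spanning tree with a random cost constraint, arXiv:1905.01229.
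\bibitem{FTalg} A. Frieze and T. Tkocz, Probabilistic analysis of algorithms for cost constrained minimum weighted combinatorial objects, arXiv:2009.03416.
\bibitem{Han} J.C. Hansen, Limit laws for the optimal directed tree with random costs, \emph{Combinatorics, Probability and Computing} 6 (1997) 315--335.
\bibitem{McD} C. McDiarmid, On the greedy algorithm with random costs, \emph{Mathematical Programming} 36 (1986) 245--255.
\bibitem{Roc} R.T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
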